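\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf For how long does a large deviation follow its optimal chain?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Markov chain conditioned on a rare value of its entropy production is expected to move like an optimal, exponentially tilted chain.
We give a necessary and sufficient condition for this to hold in total variation, for arbitrarily precise measurements and any growing observation time.
The condition is arithmetic. Beyond the resulting time horizon, we obtain the dynamics from an extremal principle with integer constraints.
For almost every chain with $d\geq2$ cycles observed during $n$ steps, transitions occur at the precisions $n^{-(d-1)/2}$ and $n^{-(d-1)}$.
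\end{abstract}

\maketitle

\section{Problem formulation}

Andrieux \cite{A12} attached to each value $\xi$ of the entropy production an optimal chain $P^*$, which minimizes a Kullback-Leibler rate, and argued that the trajectories producing $\xi$ are those of $P^*$. This statement leaves two scales unspecified. One is the width $\delta$ of the window in which the entropy production of $n$ steps is measured. The other is the number $k$ of steps that we watch.\\

We ask: {\it For which $\delta$ and $k$ is the conditioned trajectory indistinguishable from a trajectory of $P^*$? When it can be distinguished, which dynamics takes over?}\\

Convergence to $P^*$ was proved for fixed $k$ and macroscopic windows by Csisz\'ar, Cover and Choi \cite{CCC}. Chetrite and Touchette \cite{CT} established equivalence on the logarithmic scale for general Markov processes (see also \cite{JS,DS}, and \cite{BSS} for a recent conditional limit theorem). For independent variables, growing $k$ is treated in \cite{DF,DZ}, and sufficient conditions on shrinking windows are given in \cite{CG}. Two works on shrinking windows are close to ours, although they concern probabilities and not trajectories. Pollicott and Sharp \cite{PS} showed that the rate function survives in slowly shrinking intervals. Dolgopyat and Fernando \cite{DoF} found that the local limit theorem for independent variables with $d+1$ generic atoms breaks down at the width $n^{-(d-1)/2}$.

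Here we answer the first question for every finite primitive chain. Each window has a {\it defect} $r$, the distance from the currents of $P^*$ to the nearest integer currents that the window allows. The optimal chain is valid if and only if $k\ll n^2/(n+r^2)$ (Theorems 1 and 2). Theorem 3 answers the second question, and Theorems 4 and 5 determine when the defect matters.

\subsection{Markov chains and optimal dynamics}

Let $G$ be a primitive stochastic matrix on $N$ states, and call $(i,j)$ an edge if $G_{ij}>0$. The chain $X_t$ starts from a fixed state $o$. For a real function $f$ on the edges, set
\be
S_n=\sum_{t=0}^{n-1}f(X_t,X_{t+1}).
\ee
The entropy production is the case $f(i,j)=\ln(G_{ij}/G_{ji})$, on a graph where every edge can be reversed. Our proofs apply to any $f$.

For a stochastic matrix $P'$ supported on the edges, with stationary distribution $\pi'$, let
\be
J[P']=\sum_{i,j}\pi'_iP'_{ij}\ln\frac{P'_{ij}}{G_{ij}},\qquad D[P']=\sum_{i,j}\pi'_iP'_{ij}f(i,j).
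\ee
The optimal chain $P^*_\lambda$ of \cite{A12} minimizes $J+\lambda D$. It produces $\xi(\lambda)=D[P^*_\lambda]$ at the cost $I(\xi)=J[P^*_\lambda]$.

\subsection{The integer currents behind an observable}

We use a form of the cycle decomposition \cite{Sch}. For a walk $\gamma$, write $|\gamma|$ for its length and $f(\gamma)$ for the sum of $f$ along it.\\

{\bf Lemma 1.} {\it There are $d\geq0$, a real number $a$, a vector $A\in\R^d$ with rationally independent entries, a function $u$ with $u(o)=0$, and a $\Z^d$-valued function $\phi$ on the edges such that
\be
f(i,j)=a+u(j)-u(i)+A\cdot\phi(i,j).
\ee
The pairs $(|\gamma|,\phi(\gamma))$, with $\gamma$ closed, generate $\Z\times\Z^d$.}\\

DEMONSTRATION. Let $\Gamma\subset\Z\times\R$ be the group generated by the pairs $(|\gamma|,f(\gamma))$, with $\gamma$ closed. The simple cycles generate it, and by primitivity it contains an element $(1,a)$. The group $\Lambda=\{s:(0,s)\in\Gamma\}$ is finitely generated and torsion free. Let $A_1,\ldots,A_d$ be a basis of $\Lambda$.

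Choose walks $\gamma_j$ from $o$ to $j$, with $\gamma_o$ empty, and put $u(j)=f(\gamma_j)-a|\gamma_j|$. Close both $\gamma_j$ and the walk ``$\gamma_i$, then $(i,j)$'' by the same return path. Subtracting gives $f(i,j)-a+u(i)-u(j)\in\Lambda$, which defines $\phi$. The map $(\ell,m)\mapsto(\ell,a\ell+A\cdot m)$ is an isomorphism from $\Z\times\Z^d$ to $\Gamma$, and this gives the last claim. $\Box$\\

We call $\Phi_n=\sum_{t<n}\phi(X_t,X_{t+1})$ the currents, so that $S_n=na+u(X_n)+A\cdot\Phi_n$. For the entropy production $(2,0)\in\Gamma$, so $\Lambda$ contains twice every cycle affinity, and $d$ is the rank of the affinities over $\mathbb{Q}$. We assume $d\geq1$, since otherwise there are no large deviations.

For $\theta\in\R^d$, let $e^{\psi(\theta)}$ and $x_\theta$ be the Perron eigenvalue and right eigenvector of the matrix $G_{ij}e^{\theta\cdot\phi(i,j)}$. The tilted chains are
\be
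(P_\theta)_{ij}=G_{ij}\,e^{\theta\cdot\phi(i,j)-\psi(\theta)}\,\frac{x_\theta(j)}{x_\theta(i)},\qquad\text{and}\qquad P^*_\lambda=P_{-\lambda A}.
\ee
The probabilities of a path of $n$ steps are related by
\be
G({\rm path})=P_\theta({\rm path})\,e^{n\psi(\theta)-\theta\cdot\Phi_n}\,x_\theta(o)/x_\theta(X_n).
\label{LR}
\ee

Under $P_\theta$, with stationary distribution $\pi_\theta$, the currents have mean rate $v_\theta=\nabla\psi(\theta)$ and asymptotic covariance $\Sigma_\theta=\nabla^2\psi(\theta)$. A vanishing variance in a direction $\zeta$ would make $\zeta\cdot\phi(\gamma)$ proportional to $|\gamma|$ on closed walks, so $\Sigma_\theta>0$ by Lemma 1. Hence $\theta\mapsto v_\theta$ is a diffeomorphism onto an open set, and $\xi(\lambda)$ has a smooth inverse.

Let $y[P']=\sum\pi'_iP'_{ij}\phi(i,j)$ and $\mathcal J(y)=\sup_\theta[\theta\cdot y-\psi(\theta)]$. The identity $J[P']=\sum\pi'_iP'_{ij}\ln[P'_{ij}/(P_\theta)_{ij}]+\theta\cdot y[P']-\psi(\theta)$ gives
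\be
J[P']\geq\mathcal J(y[P']),\qquad\text{with equality for every }P'=P_\theta.
\label{contr}
\ee

\subsection{Windows and their defect}

Fix $B\geq1$ and let $|\lambda|\leq B$. We abbreviate $\theta_0=-\lambda A$ and $P=P^*_\lambda$, and write $\xi,I,v,\Sigma,\pi$ for the quantities attached to $P$. A {\it window} is any interval $W\subset[n\xi-B,n\xi+B]$. Its length $\delta$ may be arbitrarily small, or zero.

A pair $(j,m)$, with $j$ a state and $m\in\Z^d$, is {\it admissible} if $na+u(j)+A\cdot m\in W$. We write $z=m-nv$. Admissible pairs satisfy $A\cdot z=O(1)$. The {\it defect} and the {\it horizon} of the window are
\be
r=\min\{|z|:(j,m)\text{ admissible}\},\qquad k_*=\frac{n^2}{n+r^2}.
\ee

Unless stated otherwise, $\Prob[S_n\in W]>0$, which implies $r\leq2n\max|\phi|$. Let $\mu$ be the law of the trajectory given $S_n\in W$, and $\nu$ the law of $(X_n,\Phi_n)$ under $\mu$. We denote by $\Delta_k(P')$ the total variation distance between the laws of $(X_0,\ldots,X_k)$ under $\mu$ and under the chain $P'$ started at $o$.

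Positive constants $c,C$ may change from line to line. They depend on $G,f,B$, but not on $n,k,\lambda,W$. The same applies to the phrase ``$n$ large''.

\section{Conditioned trajectories are mixtures of bridges}

Let $\beta_{j,m}$ be the law of the trajectory given $X_n=j$ and $\Phi_n=m$. By (\ref{LR}), this bridge is the same for $G$ and for every $P_\theta$, and
\be
\mu=\sum_{j,m}\nu(j,m)\,\beta_{j,m}.
\label{mixture}
\ee
We study the bridges first and their weights second. Let $g_\Sigma$ be the centered Gaussian density with covariance $\Sigma$. Part (a) below is the classical local limit theorem \cite{Nag}, whose proof we recall for the sake of uniformity.\\

{\bf Lemma 2.} {\it Uniformly for $\theta$ in a compact set:

(a) From any initial state, $P_\theta[X_n=j,\Phi_n=m]=\pi_\theta(j)\,g_{n\Sigma_\theta}(m-nv_\theta)+O(n^{-(d+1)/2})$.

(b) Let $m=nv_\theta\in\Z^d$, with $n$ large and $k/n$ bounded away from $1$. On the first $k$ steps, the density of $\beta_{j,m}$ with respect to $P_\theta$ is
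\be
\frac{g_{(n-k)\Sigma_\theta}(\Phi_k-kv_\theta)}{g_{n\Sigma_\theta}(0)}+O(n^{-1/2}).
\label{dens}
\ee
For $k\leq n/2$, these two laws are within $C(k/n+n^{-1/2})$ in total variation.}\\

DEMONSTRATION. (a) The probability is a Fourier coefficient of an entry of $M(\zeta)^n$, where $M(\zeta)_{ij}=(P_\theta)_{ij}e^{{\rm i}\zeta\cdot\phi(i,j)}$ and $\zeta\in[-\pi,\pi]^d$. By Wielandt's theorem, $M(\zeta)$ has spectral radius $1$ only if $\zeta\cdot\phi(\gamma)\equiv b|\gamma|$ modulo $2\pi$, for some $b$ and all closed $\gamma$. Lemma 1 then forces $\zeta=0$. By compactness, the complement of a small neighbourhood of $0$ contributes $O(e^{-cn})$. In that neighbourhood, perturbation of the Perron eigenvalue gives
\[
(M(\zeta)^n)_{ij}=\big(\pi_\theta(j)+O(|\zeta|)\big)\exp\big({\rm i}n\zeta\cdot v_\theta-\tfrac n2\zeta\cdot\Sigma_\theta\zeta+O(n|\zeta|^3)\big)+O(e^{-cn}).
\]
Dropping the error terms costs $C\int(|\zeta|+n|\zeta|^3)e^{-cn|\zeta|^2}d\zeta\leq Cn^{-(d+1)/2}$.

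(b) By the Markov property, the density is the probability of reaching $j$ from $X_k$ in $n-k$ steps with currents $m-\Phi_k$, divided by $P_\theta[X_n=j,\Phi_n=m]$. Applying (a) to both gives (\ref{dens}). For $k\leq n/2$, the ratio in (\ref{dens}) is at least $1-C|\Phi_k-kv_\theta|^2/n$. The distance is the mean of $(1-{\rm density})_+$, and $\E|\Phi_k-kv_\theta|^2\leq Ck$ under $P_\theta$. $\Box$\\

Choose $\varepsilon>0$ and a compact convex set $\Theta$ such that, for all $|\lambda|\leq B$, the ball $|y-v|\leq2\varepsilon$ lies in $\{v_\theta:\theta\in\Theta\}$. Put
\[
F(m)=n\mathcal J(m/n),\qquad w(j,m)=\Prob[X_n=j,\Phi_n=m].
\]
For $|z|\leq2\varepsilon n$, let $\theta(m)$ solve $nv_\theta=m$. On this ball $\nabla F=\theta(m)$ and $\nabla^2F=O(1/n)$, so $|\theta(m)-\theta_0|\leq C|z|/n$. Equation (\ref{LR}) and Lemma 2(a), both at $\theta(m)$, give for $n$ large
\be
c\,n^{-d/2}e^{-F(m)}\leq w(j,m)\leq C\,n^{-d/2}e^{-F(m)}\qquad(|z|\leq2\varepsilon n).
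\label{w}
\ee

For admissible pairs we have $\theta_0\cdot z=O(1)$, because $\theta_0$ is parallel to $A$. Since $F(nv)=nI$, such pairs satisfy
\be
F(m)\leq nI+C+C|z|^2/n\qquad(|z|\leq2\varepsilon n).
\label{Fup}
\ee
They also satisfy, for all $z$,
\be
F(m)\geq nI-C+c|z|^2/n,\qquad w(j,m)\leq Cn^{-d/2}e^{-nI-c|z|^2/n}.
\label{Flow}
\ee
To prove (\ref{Flow}) we may assume $|z|\leq2n\max|\phi|$, as otherwise $F=\infty$ and $w=0$. Take $\theta=\theta_0+c'z/n$ with $c'$ small. Taylor's formula gives $\theta\cdot m-n\psi(\theta)\geq nI+\theta_0\cdot z+c|z|^2/n$. Insert this in the definition of $F$, and in (\ref{LR}) together with Lemma 2(a).

The admissible pairs can be distributed very unevenly, so a distant cluster might seem able to outweigh the nearest pair. A symmetry argument excludes this without any Diophantine assumption.\\

{\bf Lemma 3.} {\it If $n$ is large and $r\leq\varepsilon n$, then for all $L\geq0$
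\be
\nu(|z|\geq L)\leq Ce^{(Cr^2-cL^2)/n},\qquad\text{and}\qquad\E_\nu|z|^2\leq C(n+r^2).
\label{loc}
\ee
For all $n\geq2$ and every window of positive probability,
\be
c\,r^2/n-C\leq-\ln\Prob[S_n\in W]-nI\leq C\,r^2/n+C\ln n.
\label{rate}
\ee}

DEMONSTRATION. Let $\mathcal N$ be the number of $e\in\Z^d$ with $|e|\leq\sqrt n$ and $|A\cdot e|\leq\delta/3$. Then $1\leq\mathcal N\leq Cn^{d/2}$.

Let $(j_0,m_0)$ attain the defect. Its value of $S_n$ is the endpoint of a closed interval of length $\delta/3$ contained in $W$. For each $e$ counted by $\mathcal N$, at least one of the pairs $(j_0,m_0\pm e)$ is therefore admissible. This gives at least $\mathcal N/2$ admissible pairs with $|z|\leq r+\sqrt n$. For $n$ large and $r\leq\varepsilon n$, (\ref{w}) and (\ref{Fup}) yield
\be
\Prob[S_n\in W]\geq c\,\mathcal Nn^{-d/2}e^{-nI-Cr^2/n}.
\label{Zlow}
\ee

Now tile $\R^d$ by cubes of diameter $\sqrt n$, and cut $W$ into three equal parts. If two admissible pairs share their state, their cube and their part of $W$, their difference is counted by $\mathcal N$. Each cube thus holds at most $3N\mathcal N$ admissible pairs. Summing (\ref{Flow}) over the cubes gives
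\be
\sum_{{\rm admissible},\ |z|\geq L}w(j,m)\leq C\,\mathcal Nn^{-d/2}e^{-nI-cL^2/n}.
\label{Zup}
\ee

The unknown number $\mathcal N$ cancels in the ratio of (\ref{Zup}) to (\ref{Zlow}). This is the tail bound in (\ref{loc}), and integrating it gives the moment bound. The estimate (\ref{rate}) follows from (\ref{Zlow}) and from (\ref{Zup}) with $L=r$. If $r>\varepsilon n$ or $n$ is bounded, replace (\ref{Zlow}) by the bound $e^{-Cn}$ on the probability of one path. $\Box$\\

For $\theta,\theta'\in\Theta$, the relative entropy between $k$ steps of $P_\theta$ and of $P_{\theta'}$ is at most $Ck|\theta-\theta'|^2$. We combine Pinsker's inequality with (\ref{mixture}) and Lemma 2(b). For $n$ large, $k\leq n/2$ and any $\theta'\in\Theta$,
\be
\Delta_k(P_{\theta'})\leq\nu(|z|>\varepsilon n)+C\Big(\frac kn+\frac1{\sqrt n}\Big)+C\sqrt k\;\E_\nu\big[\,|\theta(m)-\theta'|\,;\,|z|\leq\varepsilon n\big].
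\label{master}
\ee

\section{The optimal chain holds up to a sharp horizon}

{\bf Theorem 1.} {\it For every window of positive probability and every $1\leq k\leq n$,
\be
1-C\,\frac{k_*}{k}\;\leq\;\Delta_k(P^*_\lambda)\;\leq\;C\sqrt{\frac{k}{k_*}}.
\ee}

DEMONSTRATION. {\it Upper bound.} We may assume that $k/k_*=k/n+kr^2/n^2$ is small. Then $n$ is large, $k\leq n/2$ and $r\leq\varepsilon n$. Use (\ref{master}) with $\theta'=\theta_0$. By (\ref{loc}), its first term is at most $C/k_*$, and its last term is at most $C\sqrt k\,\E_\nu|z|/n\leq C\sqrt{k/k_*}$. The middle term is at most $C\sqrt{k/n}$.

{\it Lower bound.} We may assume that $k/k_*$ is large, so that $kr^2/n^2\geq k/(2k_*)$. Set $\eta=c_1r/n$, with $c_1$ a small constant, and $\ell=\lfloor k\min_i\pi_i/4\rfloor$. Then $\eta\leq1$ and $\ell\geq\eta^{-2}$.

Let $\mathcal E$ be the following event, which depends on the first $k$ steps. Every state $i$ is left more than $\ell$ times, and for all $i,j$ the fraction of the first $\ell$ exits from $i$ that go to $j$ is within $\eta$ of $P_{ij}$. Under $P$, the visit counts have variance $O(k)$ and the successive exits from a state are independent. Chebyshev's inequality gives $P(\mathcal E)\geq1-C/(k\eta^2)$.

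To bound $\mu(\mathcal E)$, encode a path by the lists of successive exits from each state, as in \cite{Zam}. Let $n_{ij}$ be the transition counts of the whole path and $n_i=\sum_jn_{ij}$. Paths with equal counts have equal $\mu$-probability. Lists with the counts of a path encode a path exactly when the last exits from the visited states other than the final one form a tree directed to the final state \cite{BEST}. This condition involves only the last entries. Given the counts and the last entries, the other entries of each list are therefore in uniformly random order.

When $n_i>\ell$, the first $\ell$ exits from $i$ are thus a sample without replacement. Outside an event of probability $C/(\ell\eta^2)$, their frequencies are within $\eta+1/\ell\leq2\eta$ of $n_{ij}/n_i$. On the remaining part of $\mathcal E$,
\[
|n_{ij}-n_iP_{ij}|\leq3\eta\,n_i\qquad\text{for all }i,j.
\]
The numbers of entries into and exits from a state differ by at most one. So $(n_i/n)$ is stationary for $P$ up to $O(\eta)$, and hence lies within $C\eta$ of $\pi$. It follows that $|\Phi_n-nv|\leq C\eta n=Cc_1r$, with $C$ independent of $c_1$. For small $c_1$ this contradicts the definition of $r$. Thus $\mu(\mathcal E)\leq C/(k\eta^2)\leq Ck_*/k$. $\Box$\\

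The crossover $k\asymp k_*$ has a Gaussian description, which closes the gap between the two bounds.\\

{\bf Theorem 2.} {\it Consider any sequence of $(n,\lambda,W,k)$ with $k\leq n$ and $k\to\infty$.

(a) Suppose that $\lambda$ converges, that $k/n\to t<1$, and that $V_n=\sqrt k\,z/n$ converges in law under $\nu$ to $V$. Then, with $\Sigma$ taken at the limit of $\lambda$,
\be
\Delta_k(P^*_\lambda)\to\frac12\int_{\R^d}\big|\,\E\,g_{(1-t)\Sigma}(y-V)-g_\Sigma(y)\big|\,dy.
\label{profile}
\ee

(b) $\Delta_k(P^*_\lambda)\to0$ if and only if $k/k_*\to0$.}\\

DEMONSTRATION. (a) Under $P$, the vector $Y=(\Phi_k-kv)/\sqrt k$ converges in law to $g_\Sigma$, by Lemma 2(a). Fix $M$ and take a pair with $|V_n|\leq M$. Then $z=o(n)$, and $\theta=\theta(m)$ satisfies $\sqrt k(\theta-\theta_0)=\Sigma^{-1}V_n+o(1)$.

We expand $\psi$ to second order in (\ref{LR}), and use $\Phi_k-kv_\theta=\sqrt k(Y-V_n)$ in (\ref{dens}). On $k$ steps, and uniformly for bounded $Y$,
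\[
\frac{dP_\theta}{dP}=\frac{g_\Sigma(Y-V_n)}{g_\Sigma(Y)}+o(1),\qquad
\frac{d\beta_{j,m}}{dP_\theta}=\frac{g_{(1-t)\Sigma}(Y-V_n)}{g_\Sigma(Y-V_n)}+o(1).
\]
Multiply these and sum with the weights $\nu(j,m)$. The pairs with $|V_n|>M$ add to $d\mu/dP$ a non-negative term whose $P$-mean is $\nu(|V_n|>M)$. Now $\Delta_k(P)$ is the $P$-mean of $(1-d\mu/dP)_+$, a bounded Lipschitz function of the density. Letting $n\to\infty$ and then $M\to\infty$ gives (\ref{profile}).

(b) Sufficiency follows from Theorem 1. Suppose that $\Delta_k(P)\to0$ while $k/k_*\geq c$ along a subsequence. Since $\Delta_k$ increases with $k$, we may halve $k$ and assume $k\leq n/2$. By Theorem 1, $k/k_*$ is bounded. Hence $r=o(n)$, and $\E_\nu|V_n|^2$ is bounded by (\ref{loc}). Pass to a subsequence to which (a) applies.

The integral in (\ref{profile}) vanishes, so Fourier transformation gives $\E e^{{\rm i}\zeta\cdot V}=e^{-t\zeta\cdot\Sigma\zeta/2}$. But $A\cdot V=0$, because $A\cdot z=O(1)$. Taking $\zeta=A$ gives $t=0$, and then $V=0$. Since $|V_n|\geq\sqrt k\,r/n$, both $k/n$ and $kr^2/n^2$ tend to zero. This contradicts $k/k_*\geq c$. $\Box$\\

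The weaker, logarithmic equivalence of \cite{CT} also has an exact criterion. By (\ref{LR}), on the whole conditioned trajectory,
\[
\ln\frac{d\mu}{dP}=-\ln\Prob[S_n\in W]-nI+O(1).
\]
By (\ref{rate}), {\it this is $o(n)$, and the window has the rate $I(\xi)$, if and only if $r=o(n)$.}

The usual tail event $S_n\geq n\xi$, with $\lambda<0$ fixed, is covered as well. For a pair with $S_n=n\xi+s$, the bound on $w$ in (\ref{Flow}) gains a factor $e^{-|\lambda|s}$. Summing over unit intervals of $s\geq0$ gives
\[
\sum w(j,m)\,(1+s+|z|^2/n)\leq Cn^{-1/2}e^{-nI}.
\]
The window $[n\xi,n\xi+3|A_d|]$ has $r=O(1)$ and $\mathcal N\geq cn^{(d-1)/2}$. By (\ref{Zlow}), with $B$ enlarged if necessary, the event has probability at least $cn^{-1/2}e^{-nI}$. Thus $\E_\nu|z|^2\leq Cn$ and $\E_\nu|A\cdot z|\leq C$, and the proofs above give Theorems 1 and 2 with $k_*=n$.

\section{Beyond the horizon, deviations obey an integer extremal principle}

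The optimal chain minimizes $J$ under the constraint $D=\xi$. This ignores the fact that the currents of a trajectory are integers. We restore that constraint and consider
\be
\min\big\{J[P']:\ (j,\,n\,y[P'])\text{ is admissible for some }j\big\}.
\label{principle}
\ee
Two distant admissible pairs can have nearly the same cost, and then $\mu$ mixes two dynamics. We show that such ties are rare as the window moves.

Let $K'=\{\xi(\lambda):|\lambda|\leq B\}$, and fix a nondegenerate compact interval $K$ in its interior. Constants may now depend on $K$. For $\delta\leq B$, put $W_\xi=[n\xi,n\xi+\delta]$.\\

{\bf Theorem 3.} {\it There is $\varepsilon_1>0$ with the following property. Let $n$ be large, and suppose that $r\leq\varepsilon_1n$ for all the windows $W_\xi$, $\xi\in K'$. Then (\ref{principle}) is attained by a tilted chain $P^\sharp$, and for $1\leq k\leq n$
\be
\int_K\Delta_k(P^\sharp)\,d\xi\leq C\sqrt{\frac{k\ln n}{n}}.
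\label{sharp}
\ee
The logarithm can be removed by using instead the mean tilt $\bar\theta=\E_\nu[\theta(m)\mid|z|\leq\varepsilon n]$:
\be
\int_K\Delta_k(P_{\bar\theta})\,d\xi\leq C\sqrt{k/n}.
\label{bar}
\ee}

The proof is a discrete relative of the convexity argument that bounds thermal fluctuations on average over an external field, as used in \cite{GG}.\\

DEMONSTRATION. We may assume $k\leq n/2$. Call an admissible pair {\it good} if $|z|\leq\varepsilon n$. For small $\varepsilon_1$, (\ref{loc}) shows that the other pairs have $\nu$-probability at most $Ce^{-cn}$.

For $s=n\xi$, let $U(s)$ be the minimum of $F$ over the admissible pairs of $W_\xi$. Let $m^\sharp$ be a minimizer, with ties broken by a fixed rule. By (\ref{Fup}) and (\ref{Flow}), $|m^\sharp-nv|\leq C(r+\sqrt n)$, so the minimizing pair is good. By (\ref{contr}), the chain $P^\sharp=P_{\theta^\sharp}$ with $\theta^\sharp=\theta(m^\sharp)$ solves (\ref{principle}).

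Take $T=\lceil\sqrt{n\ln n}\rceil$. Let $h$ be $\pm T$ times a coordinate vector, with the sign chosen so that $\tau=A\cdot h>0$. Translation by $\pm h$ maps the admissible pairs at $s$ onto those at $s\pm\tau$. Hence, for every good pair at $s$,
\be
U(s\pm\tau)\leq F(m\pm h)\leq F(m)\pm h\cdot\theta(m)+CT^2/n.
\label{shift}
\ee

Put $H(s)=U(s+\tau)-U(s)$. Applying (\ref{shift}) to the minimizers at $s$ and at $s+\tau$ gives $|H(s)|\leq CT$ whenever both points lie in $nK'$. The integral of $H(s)-H(s-\tau)$ over $nK$ reduces to two boundary integrals of length $\tau\leq CT$. Therefore
\be
\Big|\int_K\big[H(n\xi)-H(n\xi-\tau)\big]\,d\xi\Big|\leq CT^2/n.
\label{tele}
\ee

Next apply (\ref{shift}) to a good $m$ with one sign and to $m^\sharp$ with the other sign, and add. Both choices of sign are allowed, so
\be
|h\cdot(\theta(m)-\theta^\sharp)|\leq F(m)-U(s)+R(s),\qquad R(s)=2CT^2/n-H(s)+H(s-\tau).
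\label{tie}
\ee
Taking $m=m^\sharp$ shows that $R\geq0$. By (\ref{tele}), $\int_KR(n\xi)\,d\xi\leq C\ln n$.

By (\ref{w}), each of the $O(n^d)$ good pairs has $\nu(j,m)\leq Ce^{-[F(m)-U(s)]}$. Splitting the sum at $F-U=(d+2)\ln n$ gives $\E_\nu[F-U;{\rm good}]\leq C\ln n$. We now average (\ref{tie}) over $m$ and $\xi$, and sum over the $d$ coordinate directions:
\[
\int_K\E_\nu\big[\,|\theta(m)-\theta^\sharp|\,;\,{\rm good}\big]\,d\xi\leq\frac{C\ln n}{T}\leq C\sqrt{\frac{\ln n}{n}}.
\]
With (\ref{master}), this proves (\ref{sharp}).

For (\ref{bar}), take $T=\lceil\sqrt n\rceil$ and redefine $U(s)=-\ln\Prob[S_n\in W_\xi]$, with $H$ as before. Let $\bar\E$ be the mean under $\nu$ conditioned on good pairs. For these pairs, (\ref{w}) gives $w(j,m\pm h)\geq c\,w(j,m)e^{\mp h\cdot\theta(m)}$. Summing, we obtain
\[
U(s\pm\tau)-U(s)\leq C-\ln\bar\E\,e^{\mp h\cdot\theta(m)}.
\]
Again $|H|\leq CT$, so (\ref{tele}) holds. Add the two inequalities, and let $m'$ be an independent copy of $m$. Jensen's inequality gives
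\[
H(s)-H(s-\tau)\leq C-\ln\bar\E\cosh\big[h\cdot(\theta(m)-\theta(m'))\big]\leq C-\bar\E\,|h\cdot(\theta(m)-\bar\theta)|.
\]
Hence $\int_K\bar\E|\theta(m)-\bar\theta|\,d\xi\leq C/\sqrt n$, and (\ref{master}) concludes. $\Box$

\section{The horizon is set by a Diophantine exponent}

Let $d\geq2$ and $\chi=(A_1,\ldots,A_{d-1})/A_d$. Write $\|\cdot\|$ for the distance to $\Z^{d-1}$, and define
\be
\omega=\sup\{b:\ \|q\chi\|\leq q^{-b}\text{ for infinitely many integers }q\geq1\}.
\ee
By Dirichlet's theorem $\omega\geq1/(d-1)$. By the Borel-Cantelli lemma, equality holds for almost every $\chi$.\\

{\bf Theorem 4.} {\it Take the windows $W_\xi$ with $\delta=n^{-\alpha}$, and $k=\lfloor n^\kappa\rfloor$, where $\alpha>0$ and $0<\kappa<1$. Write $\Delta=\Delta_k(P^*_{\lambda(\xi)})$, and set $\Delta=1$ if the window has probability zero.

(a) If $\kappa<2-2\alpha\omega$, then $\sup_K\Delta\to0$. If $\kappa>2-2\alpha\omega$, then $\limsup_n\sup_K\Delta=1$.

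(b) If $\alpha<1/\omega$, then $r=o(n)$ uniformly on $K'$, so Theorem 3 applies. If $\alpha<1/(2\omega)$, then $k_*\sim n$.

(c) If $\kappa>2-2\alpha/(d-1)$, then $\Delta\to1$ in Lebesgue measure on $K$. If $\alpha>d-1$, the measure of the set of $\xi\in K$ whose window has positive probability tends to zero.

(d) For the entropy production on a given graph with $d\geq2$ independent cycles, almost every $G$ has rank $d$ and $\omega=1/(d-1)$.}\\

DEMONSTRATION. Write $m=(\tilde m,m_d)$ with $\tilde m\in\Z^{d-1}$.

{\it Upper bound on the defect.} Suppose that $\|q\chi\|\geq cq^{-b}$ for all $q\geq1$, which holds for any $b>\omega$. We claim that
\be
r\leq C\delta^{-b}\qquad(0<\delta\leq1).
\label{cover}
\ee
We use the transference theorem of \cite{Ban}: in $\R^d$, the covering radius of a lattice times the length of the shortest nonzero vector of its dual is at most $d/2$. With $\delta'=\delta/|A_d|$ and $\rho=C_1\delta^{-b}$, consider the dual pair
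\[
\mathcal L=\big\{\big(\tilde m/\rho,\ (\chi\cdot\tilde m+m_d)/\delta'\big)\big\},\qquad
\mathcal L^*=\big\{\big(\rho(p-q\chi),\ \delta'q\big):p\in\Z^{d-1},\ q\in\Z\big\}.
\]
For large $C_1$, every nonzero vector of $\mathcal L^*$ is longer than $d$. This is clear if $q=0$ or $|q|>d/\delta'$, and follows from the hypothesis otherwise.

The covering radius of $\mathcal L$ is thus less than $1/2$. So some $m$ has $|\tilde m-n\tilde v|\leq\rho/2$, with $na+A\cdot m$ at distance less than $\delta/2$ from the center of the window. The pair $(o,m)$ is admissible, and $A\cdot z=O(1)$ controls the last coordinate. This proves (\ref{cover}). Part (b) and the first half of (a) follow from Theorem 1, the windows having positive probability by (\ref{w}).

{\it Windows with a large defect.} Choose $0<b<\omega$ with $\kappa>2-2\alpha b$, and a large $q$ with $\|q\chi\|\leq q^{-b}$. Let $n$ be the least integer with $n^{-\alpha}\leq|A_d|/(2Nq)$, so that $n^\alpha\asymp q$. Fix $\xi_0$ in the interior of $K$, and let $v_0$ be the mean currents of its optimal chain.

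As $m$ ranges over the ball $|m-nv_0|\leq cq^b$, with $c$ small, the number $qA\cdot m/A_d$ stays modulo $1$ in an interval of length $1/(4N)$. The corresponding values $na+u(j)+A\cdot m$, for all $N$ states together, therefore miss a periodic family of gaps of length at least $3|A_d|/(4Nq)$. Place $W_\xi$ in such a gap, with $n\xi=n\xi_0+O(1)$. Then $nv=nv_0+O(1)$, and $r\geq cq^b-C\geq c'n^{\alpha b}$. Theorem 1 gives the second half of (a).

{\it Typical windows.} Cut $K$ into $O(n)$ intervals of length at most $1/n$. On each of them $nv$ moves by $O(1)$. So only $O((1+\rho)^{d-1})$ pairs can be admissible with $|z|\leq\rho$ for some $\xi$ in that interval. Each pair is admissible for a set of $\xi$ of measure at most $\delta/n$. Hence
\be
{\rm Leb}\{\xi\in K:r\leq\rho\}\leq C(1+\rho)^{d-1}\delta.
\label{count}
\ee
For the first claim of (c), take $\rho=n^{\alpha/(d-1)}/\ln n$ and use Theorem 1. For the second, take $\rho=2n\max|\phi|$.

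{\it Generic chains.} The stochastic matrices with the given edges form a product of open simplices. The map from $G$ to the affinities of a basis of cycles is analytic. It is onto $\R^d$, because any positive weights on the edges can be made stochastic by the Perron normalization, which leaves the affinities unchanged. By Sard's theorem the map has a regular point, and by analyticity almost every point is regular. Preimages of null sets are therefore null.

Almost every affinity vector has rationally independent entries, and $A$ is then its image under a nonsingular integer matrix. There are countably many such matrices, and for each the vectors giving $\omega\neq1/(d-1)$ form a null set. This proves (d). $\Box$\\

We finally consider an exact value of $S_n$, which is how the rate function is written in \cite{A12}. That an exact energy shell of higher rank can retain information invisible to the canonical ensemble is noted in \cite{Zhu}. In our setting every tilted chain occurs in this way.\\

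{\bf Theorem 5.} {\it For every $\theta\in\R^d$ there are values $s_n=nD[P_\theta]+O(1)$ such that $-n^{-1}\ln\Prob[S_n=s_n]\to J[P_\theta]$. Given $S_n=s_n$, we have $\Delta_k(P_\theta)\to0$ whenever $k=o(n)$.}\\

DEMONSTRATION. Let $m_n$ be a lattice point nearest to $nv_\theta$, and put $s_n=na+A\cdot m_n$. The pair $(o,m_n)$ is admissible. Any admissible pair satisfies $A\cdot(m-m_n)=-u(j)$. By rational independence, $m-m_n$ belongs to a fixed set of at most $N$ vectors. Thus $m=nv_{\theta'}$ with $\theta'=\theta+O(1/n)$. The rate follows from (\ref{LR}) and Lemma 2(a). The distance follows from Lemma 2(b) and Pinsker's inequality. $\Box$\\

For $d\geq2$, the chains $P_\theta$ with $D[P_\theta]=\xi$ form a family with $d-1$ parameters. By strict convexity, all of them except $P^*_\lambda$ have $J>I(\xi)$. The limit of $s_n/n$ then determines neither the rate nor the dynamics.

\section{Interpretation}

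A precise measurement of one number, the entropy production, constrains $d$ integer currents at once. It keeps them at a distance at least $r$ from their optimal values. When $r\gg\sqrt n$, the transition probabilities shift by an amount of order $r/n$, which an observer detects after $(n/r)^2$ steps. Independently of this, the observer notices after a number of steps of order $n$ that the total is pinned. The horizon $k_*$ is, within a factor two, the smaller of these two times.

For almost every chain with $d\geq2$ cycles and a precision $n^{-\alpha}$, there are three regimes.
\begin{itemize}
\item $\alpha<(d-1)/2$: The optimal chain describes $k$ steps exactly when $k=o(n)$.
\item $(d-1)/2<\alpha<d-1$: The rate function and the logarithmic equivalence remain correct. Yet for most $\xi$ the optimal chain is valid only up to $n^{2-2\alpha/(d-1)+o(1)}$ steps. The chain $P^\sharp$ remains valid for $o(n/\ln n)$ steps, and $P_{\bar\theta}$ for $o(n)$ steps.
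\item $\alpha>d-1$: Most windows cannot be reached at all. In the limiting case of an exact value, any tilted chain with the right entropy production can appear.
\end{itemize}

\section{Example: One cycle and two cycles}

The three-state chain of \cite{A12} has a single cycle, of affinity $\ln84$. Here $d=1$, so $A\cdot z=O(1)$ gives $r=O(1)$ for every window of positive probability. The picture of \cite{A12} is then correct at any precision, for $k=o(n)$ and no longer. For $k\sim tn$ with $t<1$ we have $V=0$. Formula (\ref{profile}) reduces to the distance between centered Gaussians of variances $1$ and $1-t$, which is the profile found in \cite{DF} for independent variables.

One more cycle changes the outcome. On four states, take
\[
G_{12}=G_{21}=G_{13}=G_{31}=G_{14}=G_{41}=G_{32}=G_{34}=\tfrac18,\qquad G_{23}=\tfrac{e}{8},\qquad G_{43}=\tfrac{e^{\sqrt2}}{8},
\]
with $G_{24}=G_{42}=0$ and the remaining mass on the diagonal. The entropy production is $\Phi_n^{(1)}+\sqrt2\,\Phi_n^{(2)}$, where the two currents are the net numbers of jumps $2\to3$ and $4\to3$.

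Since $\|q/\sqrt2\|\geq c/q$, (\ref{cover}) gives $r\leq C/\delta$ for every window. By (\ref{count}), $r$ is of this order for most windows. Take $\delta=n^{-3/4}$. Then $k_*$ is typically of order $\sqrt n$, while $-\ln\Prob[S_n\in W_\xi]=nI(\xi)+O(\sqrt n)$ for all $\xi\in K$. Over $k=\lfloor n^{3/4}\rfloor$ steps,
\[
\Delta_k(P^*_\lambda)\to1\qquad\text{and}\qquad\Delta_k(P^\sharp)\to0
\]
in measure on $K$. The optimal chain gives the correct exponential rate, but its trajectories can be told from the conditioned ones with probability tending to one.

\section{Conclusions}

A large deviation follows its optimal chain if and only if it is watched for much less than $n^2/(n+r^2)$ steps. Past this horizon, and for most windows, it follows the solution of the same extremal principle restricted to integer currents, for $o(n/\ln n)$ steps and provided the defects stay below a small multiple of $n$.

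These results concern finite chains in discrete time, watched from their initial state, and deviations in the interior of the attainable range. Theorem 3 holds on average over the position of the window. At the critical exponents of Theorem 4 the criterion of Theorem 2 still applies, but we have not determined the limit law of the defect.

\begin{thebibliography}{99}
\bibitem{A12} D. Andrieux, {\it What does a large deviation look like?}, arXiv preprint (January 2012).
\bibitem{CCC} I. Csisz\'ar, T. M. Cover, and B.-S. Choi, IEEE Trans. Inf. Theory {\bf 33}, 788 (1987).
\bibitem{CT} R. Chetrite and H. Touchette, Ann. Henri Poincar\'e {\bf 16}, 2005 (2015).
\bibitem{JS} R. L. Jack and P. Sollich, Prog. Theor. Phys. Suppl. {\bf 184}, 304 (2010).
\bibitem{DS} B. Derrida and T. Sadhu, J. Stat. Phys. {\bf 176}, 773 (2019).
\bibitem{BSS} B. Budway, M. Sasada, and M. Shkolnikov, {\it Dynamical phase transition in Brownian motion via sharp large deviations}, arXiv:2611.31453.
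\bibitem{DF} P. Diaconis and D. Freedman, J. Theor. Probab. {\bf 1}, 381 (1988).
\bibitem{DZ} A. Dembo and O. Zeitouni, Probab. Theory Relat. Fields {\bf 104}, 1 (1996).
\bibitem{CG} P. Cattiaux and N. Gozlan, Stoch. Process. Appl. {\bf 117}, 221 (2007).
\bibitem{PS} M. Pollicott and R. Sharp, Commun. Math. Phys. {\bf 290}, 321 (2009).
\bibitem{DoF} D. Dolgopyat and K. Fernando, {\it An error term in the central limit theorem for sums of discrete random variables}, arXiv:2303.10235.
\bibitem{Sch} J. Schnakenberg, Rev. Mod. Phys. {\bf 48}, 571 (1976).
\bibitem{Nag} S. V. Nagaev, Theory Probab. Appl. {\bf 2}, 378 (1957).
\bibitem{Zam} A. Zaman, Ann. Probab. {\bf 12}, 223 (1984).
\bibitem{BEST} T. van Aardenne-Ehrenfest and N. G. de Bruijn, Simon Stevin {\bf 28}, 203 (1951).
\bibitem{GG} S. Ghirlanda and F. Guerra, J. Phys. A {\bf 31}, 9149 (1998).
\bibitem{Ban} W. Banaszczyk, Math. Ann. {\bf 296}, 625 (1993).
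\bibitem{Zhu} Z. Zhu, {\it Equivalence of canonical and microcanonical ensembles for Euclidean lattices}, arXiv:2607.23526.
\end{thebibliography}

\end{document}
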